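\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caveat}[theorem]{Caveat}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\an{{\rm an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{A Short Proof of Sheiham's Theorems on Boundary Link Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

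\begin{abstract}
An $F_\mu$-link consists of $\mu$ spheres $S^n\subset S^{n+2}$ and a
cobordism class of disjoint Seifert surfaces for them. For $q>1$,
Sheiham found complete invariants for the cobordism group
$C_{2q-1}(F_\mu)$ and determined the group up to isomorphism. We give a
short proof of both theorems.

The invariants are read from the anisotropic part of a Seifert form.
The global number theory is reduced to quadratic forms over number
fields, chiefly by applying the Hasse--Minkowski theorem in the
commutative algebra generated by one self-adjoint operator. In
particular, a sum of four squares bounds the order of torsion without
any division into cases. A single block matrix then shows that every
hermitian form over a finite-dimensional division $\Q$-algebra is the
invariant of an $F_\mu$-link.
\end{abstract}
\maketitle

\section{Introduction}

The cobordism class of a high-dimensional knot can be read from linking
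numbers in a Seifert surface. This paper concerns the corresponding
classification of links whose components have disjoint Seifert
surfaces. The classification is due to D.~Sheiham~\cite{She03}, and our
purpose is to prove it more simply.

\subsection{Boundary Links}
A link of $\mu$ spheres $S^n$ in $S^{n+2}$ is a \emph{boundary link} if
its components bound disjoint oriented manifolds. Equivalently, the
group of its complement admits a homomorphism to the free group $F_\mu$
taking a set of meridians to the standard generators. A link with a
chosen homomorphism of this kind is an \emph{$F_\mu$-link}. A cobordism
of $F_\mu$-links is a link cobordism in $S^{n+2}\times[0,1]$ over whose
complement the homomorphisms extend, up to inner automorphism. For
$n\geq2$ the cobordism classes form an abelian group $C_n(F_\mu)$, which
vanishes when $n$ is even~\cite{CapSha80}. As in~\cite{She03}, links are
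locally flat and piecewise linear, or smooth with exotic spheres
allowed.

\subsection{The Seifert Form}
Let $n=2q-1$ and $\epsilon=(-1)^q$. The middle homology of a Seifert
surface, modulo torsion, carries the following structure.

\begin{definition}
A \emph{Seifert form} is a finitely generated free abelian group
$N=N_1\oplus\cdots\oplus N_\mu$ with a bilinear form $\lambda$ such that
\[
\phi(x,y)=\lambda(x,y)+\epsilon\lambda(y,x)
\]
is unimodular and the $N_i$ are mutually $\phi$-orthogonal. It is
\emph{metabolic} if $\lambda$ vanishes on a direct summand
$X=\bigoplus_i (X\cap N_i)$ of half the rank. The group of Seifert forms
modulo metabolic forms is denoted $G^{\epsilon,\mu}(\Z)$.
\end{definition}

All the topology we need is contained in the next theorem, which is also
the starting point of~\cite{She03}.

\begin{theorem}[Ko~\cite{Ko87}, Mio~\cite{Mio87}]\label{KoMio}
The Seifert form defines a homomorphism
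$C_{2q-1}(F_\mu)\to G^{\epsilon,\mu}(\Z)$, which is bijective if
$q\geq3$. If $q=2$ it is injective, and its image is the subgroup on
which the signature of every $\phi|_{N_i}$ is divisible by $16$.
\end{theorem}

\subsection{Earlier Computations}
J.~Levine~\cite{Lev69}, building on J.~Milnor~\cite{Mil69}, found
complete invariants for knots and showed that $C_{2q-1}(F_1)$ is a sum
of infinitely many cyclic groups of each of the orders $2$, $4$ and
$\infty$ when $q>1$. Sheiham treated all $\mu$, first with Seifert
forms~\cite{She03} and then with Blanchfield--Duval forms~\cite{She06}.
Both treatments use devissage and Morita equivalence in the hermitian
categories of Quebbemann, Scharlau and Schulte~\cite{QSS79}, and both
quote the classification of hermitian forms over division algebras. The
recent work~\cite{CCS26,Sim26} on algebraic concordance concerns general
links in $S^3$ and different groups.

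\section{Main Results}

We prove Theorems A and B of~\cite{She03}.

\begin{maintheorem}[Sheiham]\label{thmA}
For $\mu\geq2$ and $q>1$ there is an isomorphism
\[
C_{2q-1}(F_\mu)\cong\Z^{\oplus\infty}\oplus(\Z/2)^{\oplus\infty}
\oplus(\Z/4)^{\oplus\infty}\oplus(\Z/8)^{\oplus\infty},
\]
where each sum is countably infinite.
\end{maintheorem}

To state the second theorem, let $P_\mu$ be the ring freely generated by
an element $s$ and orthogonal idempotents $\pi_1,\dots,\pi_\mu$ with sum
$1$. Give it the involution $\overline s=1-s$, $\overline\pi_i=\pi_i$.
Representations are always finite-dimensional over $\Q$. A
representation $M$ is \emph{$\epsilon$-self-dual} if it carries a
non-singular $\epsilon$-symmetric form $b$ with
$b(rx,y)=b(x,\overline ry)$ for all $r\in P_\mu$. If $M$ is also simple,
then $E_M=\End(M)$ is a division algebra, on which $b$ induces an
involution. In section~\ref{sec:aniso} we define a homomorphism
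\[
\Phi_M:G^{\epsilon,\mu}(\Z)\to W(E_M)
\]
to the Witt group of hermitian forms over $E_M$. Up to sign it is the
map written $\Theta_{M,b}\,p_M\,\kappa[\Q\otimes-]$ in~\cite{She03}.

\begin{maintheorem}[Sheiham]\label{thmB}
Let $q>1$, and let $(N^0,\lambda^0)$ and $(N^1,\lambda^1)$ be Seifert
forms of two $F_\mu$-links of dimension $2q-1$. The $F_\mu$-links are
cobordant if and only if, for every simple $\epsilon$-self-dual
representation $M$ of $P_\mu$, the class
\[
\Phi_M[N^0\oplus N^1,\lambda^0\oplus-\lambda^1]\in W(E_M)
\]
has trivial rank modulo $2$, signatures, discriminant, Hasse--Witt
invariant and Lewis $\theta$-invariant, wherever these are defined.
\end{maintheorem}

\begin{caveat}\label{caveat}
For a quaternion algebra with non-standard involution, the Hasse--Witt
invariant must be understood to be defined at the places where the
algebra splits. The table in \cite[Chapter~11]{She03} omits it in that
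case. Example~\ref{ex:hasse} shows that Theorem~\ref{thmB} would be
false without it.
\end{caveat}

\subsection{Section Summaries}
Section~\ref{sec:prelim} defines the invariants and states the results
we quote. The only classification over a number field among them is that
of quadratic forms.

Section~\ref{sec:aniso} shows that the maps $\Phi_M$ are jointly
injective. Two elementary lemmas take the place of the categorical
theory in \cite[Chapters 3--5 and Appendix~II]{She03}. A reader willing
to quote the classification of hermitian forms, as Sheiham does, has
Theorem~\ref{thmB} at this point.

Section~\ref{sec:operator} contains our main tool,
Lemma~\ref{operator}, and uses it to show that a form with zero
signatures is annihilated by $8$. This one argument replaces both the
generalization of Pfister's theorem in \cite[Chapter~7]{She03} and the
inspection of five classes of algebras in \cite[Chapter~11]{She03}.

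Section~\ref{sec:number} proves the classification which Sheiham quotes,
again using Lemma~\ref{operator}, and so finishes Theorem~\ref{thmB}.

Section~\ref{sec:occur} realizes every hermitian form by a link and
deduces Theorem~\ref{thmA}. It replaces
\cite[Chapter~12 and Appendix~I]{She03}. The proof of
Theorem~\ref{thmA} does not depend on section~\ref{sec:number}.

Each of the last four sections begins by naming the sources of its
ideas.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard; see
Scharlau~\cite[Chapters 6--8 and 10]{Scha85}.

\subsection{Hermitian Forms}
Let $E$ be a finite-dimensional division $\Q$-algebra with involution
$a\mapsto\overline a$. Write $K$ for its center, $k$ for the fixed field
of the involution in $K$, and $d^2=\dim_KE$. If $v$ is a place of $k$, a
subscript $v$ denotes the tensor product over $k$ with the completion
$k_v$.

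Hermitian forms $(V,h)$ are non-singular and are defined on right
$E$-spaces of finite rank $m$, with $h(xa,ya')=\overline ah(x,y)a'$. They
can be diagonalized. A form is zero in $W(E)$ if and only if it is
hyperbolic, that is, if and only if $U=U^\perp$ for some subspace $U$.
Every Witt class contains an anisotropic form.

By a theorem of Albert~\cite{Alb39}, $K=k$ implies $d\leq2$. This leaves
the following classes.
\begin{itemize}
\item[1a)] $E=K=k$.
\item[1b)] $E$ is a quaternion algebra over $K=k$ with the standard
involution.
\item[1c)] $E$ is a quaternion algebra over $K=k$, with $i^2=\alpha$,
$j^2=\beta$, $ij=-ji$, and with the non-standard involution
$\overline i=-i$, $\overline j=j$.
\item[2)] $K=k(\sqrt\delta)$ is a quadratic extension of $k$. A place
$v$ is then called \emph{non-split} if $K_v$ is a field.
\end{itemize}

\subsection{Witt Invariants}\label{sec:invariants}
The following depend only on the Witt class of $h$, and are trivial on
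the zero class. The first is the rank $m$ modulo $2$.

There is a \emph{signature} at each real place in class 1a, at each real
place where $E$ ramifies in class 1b, at each real place where $E$
splits in class 1c, and at each non-split real place in class 2. These
are the places at which $h_v$ corresponds to a hermitian form over $\R$,
$\C$ or $\mathbb H$ with its usual conjugation. Each signature is a
homomorphism $W(E)\to\Z$, defined up to sign.

The \emph{discriminant} is $\Delta(h)=(-1)^{dm(m-1)/2}\Nrd(H)$, where
$H$ is a matrix for $h$ and $\Nrd$ is the reduced norm. It is taken
modulo squares in classes 1a and 1c, and modulo norms from $K$ in
class~2.

The \emph{Hasse--Witt invariant} in class 1a is the family of local
Clifford invariants of the quadratic form $h$. In class 1c, suppose that
$E_v\cong M_2(K_v)$, and let $e=\overline e\in E_v$ be an idempotent of
rank one. On $V_ve$ the form $h$ takes values in $eE_ve\cong K_v$. We
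obtain a quadratic form of dimension $2m$, determined up to a scalar,
which is hyperbolic exactly when $h_v$ is. If $m$ is even, its
discriminant is $\Delta(h)$. If that too is trivial, its Clifford
invariant is independent of $e$ and is the Hasse--Witt invariant of $h$
at $v$.

The \emph{Lewis $\theta$-invariant}~\cite{Lew82} is defined in class 1c
when all the preceding invariants are trivial. Let $L=K(i)$, and let
$\iota:W(L)\to W(E)$ be extension of scalars for hermitian forms. Choose
$\psi$ with $\iota[\psi]=[h]$; we shall construct one in
section~\ref{sec:1c}. Let $S$ be the set of places at which $E$
ramifies. The vector of Hilbert symbols
\[
\theta(h)=\bigl((\Delta(\psi),\alpha)_v\bigr)_{v\in S}
\in\{\pm1\}^S/\pm1
\]
does not depend on $\psi$.

\subsection{Quoted Results}
\begin{theorem}[Hasse--Minkowski]\label{HM}
Let $Q$ be a non-singular quadratic form over a number field. If $Q$ is
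isotropic, is hyperbolic, or represents a given non-zero element over
every completion, then the same is true over the field itself.
\end{theorem}

\begin{theorem}[Local classification]\label{local}\
\begin{enumerate}
\item[i)] Hermitian forms over $E$ with the same rank and signatures
become isometric over $E\otimes_\Q\R$.
\item[ii)] Quadratic forms over a $p$-adic field are determined by
dimension, discriminant and Clifford invariant. Those of dimension at
least $5$ are isotropic.
\item[iii)] In class $2$, if $v$ is finite and non-split then
$E_v\cong M_d(K_v)$, and $h_v$ is determined by its rank and
discriminant.
\item[iv)] {\rm(Tsukamoto~\cite{Tsu61})} In class {\rm 1c}, if $v$ is
finite and $E_v$ is a division algebra, then $h_v$ is determined by its
rank and discriminant.
\end{enumerate}
\end{theorem}

\section{Anisotropic Forms}\label{sec:aniso}

In this section we define the maps $\Phi_M$ and prove the following.

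\begin{proposition}\label{inject}
The maps $\Phi_M$ form an injective homomorphism
\[
\Phi:G^{\epsilon,\mu}(\Z)\to\bigoplus_MW(E_M),
\]
where $M$ runs over the isomorphism classes of simple
$\epsilon$-self-dual representations.
\end{proposition}

The ingredients are classical. The change of variables is due to
Kervaire~\cite{Ker71} for knots and to Farber~\cite{Far92} for links.
The two lemmas are the small part of the theory of
\cite{Mil69,QSS79} that is needed.

\subsection{Change of Variables}
By a \emph{$P_\mu$-form} we mean a representation $N$ with a
non-singular $\epsilon$-symmetric form $\phi$ such that
$\phi(rx,y)=\phi(x,\overline ry)$. If $X$ is a subrepresentation then so
is $X^\perp$. Call $X$ \emph{isotropic} if $X\subset X^\perp$, and call
$N$ \emph{metabolic} if $X=X^\perp$ for some $X$. Let $\mathcal W$ be
the group of $P_\mu$-forms modulo metabolic forms.

A Seifert form $(N,\lambda)$ makes $\Q\otimes N$ into a $P_\mu$-form:
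the $\pi_i$ are the projections, and $s$ is defined by
$\phi(sx,y)=\lambda(x,y)$. A subspace $X=X^\perp$ is invariant under $s$
exactly when $\lambda$ vanishes on it. Taking rational spans, and
conversely intersecting with $N$, we see that
\begin{equation}\label{ZQ}
(N,\lambda)\text{ is metabolic}\iff
\Q\otimes N\text{ is a metabolic $P_\mu$-form}.
\end{equation}

\subsection{The Anisotropic Part}
\begin{lemma}\label{reduce}
If $X$ is an isotropic subrepresentation of a $P_\mu$-form $N$, then $N$
is metabolic if and only if $X^\perp/X$ is metabolic.
\end{lemma}
\begin{proof}
If $Y=Y^\perp$ in $N$, then $Y'=(Y\cap X^\perp)+X$ has orthogonal
complement $(Y+X)\cap X^\perp=Y'$. So $Y'/X$ is its own orthogonal
complement in $X^\perp/X$. For the converse, take the preimage in
$X^\perp$.
\end{proof}

It follows that if $N'$ and $N\oplus N'$ are metabolic then so is $N$.
Thus $[N]=0$ in $\mathcal W$ only when $N$ is metabolic, and
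by~(\ref{ZQ}) the map $G^{\epsilon,\mu}(\Z)\to\mathcal W$ is injective.
Applying the lemma to $N\oplus-(X^\perp/X)$ shows that
$[N]=[X^\perp/X]$.

Now take $X$ to be a maximal isotropic subrepresentation, and put
$N_\an=X^\perp/X$. Every subrepresentation $Y$ of $N_\an$ has
$Y\cap Y^\perp=0$, so it splits off orthogonally. Hence $N_\an$ is
\emph{diagonal}, by which we mean an orthogonal sum of simple
$P_\mu$-forms. Every class in $\mathcal W$ therefore has a diagonal
representative.

\subsection{Defining Invariants}
Fix a form $b$ on each simple $\epsilon$-self-dual $M$, and define the
involution on $E_M$ by $b(ax,y)=b(x,\overline ay)$. Let $N$ be diagonal.
For $f,g\in\Hom(M,N)$ there is a unique $h_M(f,g)\in E_M$ with
\begin{equation}\label{defh}
b\bigl(x,h_M(f,g)\,y\bigr)=\phi(fx,gy)\qquad(x,y\in M).
\end{equation}
Since $b$ and $\phi$ are both $\epsilon$-symmetric, $h_M$ is hermitian
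on the right $E_M$-space $\Hom(M,N)$.

\begin{lemma}\label{diagonal}
The forms $h_M$ are non-singular, and $N$ is metabolic if and only if
they are all hyperbolic.
\end{lemma}
\begin{proof}
As $N$ is semisimple, subrepresentations $X$ correspond bijectively to
families of subspaces $U_M=\Hom(M,X)\subset\Hom(M,N)$. The images of
non-isomorphic $M$ and $M'$ in $N$ are orthogonal, since a non-zero
pairing between them would give $M'\cong M^*\cong M$. So,
by~(\ref{defh}), $X^\perp$ corresponds to the family $(U_M^\perp)$.
Taking $X=N$ gives non-singularity, and $X=X^\perp$ if and only if
$U_M=U_M^\perp$ for all $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inject}]
The forms $h_M$ respect orthogonal sums and change of sign, and almost
all of them are zero. Two diagonal forms have the same class in
$\mathcal W$ exactly when their difference is metabolic. By
Lemma~\ref{diagonal}, this happens exactly when they have the same
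$[h_M]$ for all $M$. Thus $[N]\mapsto([h_M])_M$ is a well-defined
injection of $\mathcal W$. We define $\Phi$ to be its composite with
$G^{\epsilon,\mu}(\Z)\hookrightarrow\mathcal W$.
\end{proof}

\begin{remark}
In~\cite{She03}, $\kappa$ is the change of variables, $p_M$ sends a
diagonal form to its $M$-isotypic part, and $\Theta_{M,b}$ is
formula~(\ref{defh}) up to the factor $\epsilon$. So the $\Phi_M$ are
Sheiham's invariants, up to sign. Only composition factors $M$ of
$\Q\otimes N$ contribute, so Theorem~\ref{thmB} involves finitely many
$M$ for any given pair of links.
\end{remark}

\section{One Self-Adjoint Operator}\label{sec:operator}

Our aim here is the following bound, valid for every $E$.

\begin{proposition}\label{eight}
If all the signatures of a hermitian form $h$ vanish, then $8[h]=0$ in
$W(E)$.
\end{proposition}

That some power of $2$ annihilates $h$ is Pfister's local-global
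principle for algebras with involution; see
Lewis and Unger~\cite{LewUng03} and Becher and Unger~\cite{BecUng}.
Sheiham obtains the number $8$ from the classification. The direct proof
below, which we have not found in the literature, combines two old
facts: the Hilbert--Siegel four-square theorem and Euler's four-square
identity. The first is the special case $Q=\langle1,1,1,1\rangle$ of the
next lemma.

\begin{lemma}\label{operator}
Let $w$ be an invertible element of a finite-dimensional algebra over a
number field $k$, and let $Q$ be a non-singular quadratic form over $k$.
Suppose that, for each root $\omega$ of the minimal polynomial of $w$,
the form $Q$ represents $\omega$ over every completion of $k(\omega)$.
Then $w=Q(p_1,\dots,p_n)$ for some $p_1,\dots,p_n\in k[w]$.
\end{lemma}
\begin{proof}
Modulo its nilradical, $k[w]$ is a product of fields $k(\omega)$. By
Theorem~\ref{HM} we can find $p_l\in k[w]$ such that
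$w'=Q(p_1,\dots,p_n)$ is congruent to $w$ modulo the nilradical. Then
$w/w'$ is unipotent, so the binomial series gives it a square root in
$k[w]$. Multiply each $p_l$ by this square root.
\end{proof}

The point of the lemma is that if $w$ is self-adjoint then the $p_l$ are
self-adjoint and commute, however non-commutative $E$ may be.

\begin{proof}[Proof of Proposition~\ref{eight}]
Let $*$ be the adjoint involution of $h$ on $B=\End_E(V)$. By
Theorem~\ref{local}\,i), $h$ and $-h$ become isometric over $\R$. In
other words, $u^*u=-1$ has a solution in $B\otimes_\Q\R$. Choose
$u\in B$ so close to that solution that all the complex eigenvalues of
\[
w=-u^*u
\]
lie in the disk $|z-1|<1$.

Each eigenvalue $\omega$ is then non-zero, and is positive at every real
place of $\Q(\omega)$. By Theorem~\ref{local}\,ii) it is a sum of four
squares in every completion. Lemma~\ref{operator} gives
$w=p_1^2+p_2^2+p_3^2+p_4^2$ with $p_l\in\Q[w]$. The operator
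\[
T=\begin{pmatrix}
p_1&-p_2&-p_3&-p_4\\ p_2&p_1&-p_4&p_3\\
p_3&p_4&p_1&-p_2\\ p_4&-p_3&p_2&p_1
\end{pmatrix}
\]
on $V^4$ satisfies $T^*T=w$. Hence $(Tu^{-1})^*(Tu^{-1})=-1$, and
$h^{\oplus4}\cong-h^{\oplus4}$.
\end{proof}

\section{Number Theory Invariants}\label{sec:number}

\begin{theorem}\label{complete}
A hermitian form $h$ over $E$ is hyperbolic if all its invariants from
section~\ref{sec:invariants} are trivial.
\end{theorem}

Theorem~\ref{thmB} follows at once. By Theorem~\ref{KoMio} and
Proposition~\ref{inject}, two $F_\mu$-links are cobordant exactly when
every $\Phi_M$ vanishes on their difference, and
Theorem~\ref{complete} says that the invariants detect this.

Theorem~\ref{complete} is the work of Hasse, Jacobson~\cite{Jac40},
Landherr~\cite{Lan38}, Bartels~\cite{Bar76} and Lewis~\cite{Lew82}. In
class 1b we use Jacobson's argument, and in class 1c we unwind Lewis's
exact sequence. In class 2, the idea of moving a symmetric element until
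it is a norm in the commutative algebra which it generates comes from
the classical proofs; compare Kneser~\cite[Chapter~5]{Kne69}. Because we
need only even ranks, the Chinese remainder theorem suffices to move it.

Throughout the proof we may suppose that $h$ is anisotropic of even rank
$m\geq2$, and seek a contradiction. In classes 1a and 1c,
Theorem~\ref{local} shows that $h_v$ is hyperbolic at every place. In
class 2 it shows the same at every non-split place.

\subsection{Classes 1a and 1b}
Class 1a is Theorem~\ref{HM}. In class 1b we have
$h=\langle a_1,\dots,a_m\rangle$ with $a_l\in K$, and
$h(x,x)=\sum a_l\Nrd(x_l)$ is a quadratic form over $K$ of dimension
$4m\geq8$. It is isotropic at the finite and complex places. It is
isotropic at a real place because either $E$ splits there or the
signature of $h$ is zero. By Theorem~\ref{HM}, $h$ is isotropic.

\subsection{Involutions of the Second Kind}\label{sec:2}
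We show that in class 2 a form of even rank $m\geq 2$ is hyperbolic if
it is hyperbolic at every non-split place.

Let $H$ be a matrix for $h$ and let $H_0=\diag(1,-1,\dots,1,-1)$. Give
$B=M_m(E)$ the involution $x^*=H_0^{-1}\overline x^{\,t}H_0$, and put
$a=H_0^{-1}H=a^*$. It suffices to find invertible $g,z\in B$ with
\begin{equation}\label{goal}
g^*ag=z^*z,
\end{equation}
for then $H$ is congruent to $H_0$.

Fix an order $\Lambda=\overline\Lambda$ in $E$ over the integers of $k$.
Choose a finite set $S$ of non-split places such that every other
non-split $v$ is finite and odd, has $\delta$ as a unit, and has
$a^{\pm1}\in M_m(\Lambda_v)$.

Let $v\in S$. Then $B_v\cong M_{md}(K_v)$, and $*$ is adjoint to a
hermitian form on $K_v^{md}$, which we take to be diagonal. Since $h_v$
is hyperbolic, $a=x^*x$ for some $x\in B_v$. Put
$g_v=x^{-1}\diag(\det x,1,\dots,1)$. Then $g_v\in\SL_{md}(K_v)$ and
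\[
g_v^*\,a\,g_v=\diag(\nu_v,1,\dots,1),
\]
where $\nu_v=\det x\cdot\overline{\det x}$ is a norm from $K_v$.

The group $\SL_{md}(K_v)$ is generated by the block elementary matrices
$1+te_{ij}$, with $t\in E_v$, $1\leq i,j\leq m$ and $i\neq j$. Indeed,
as $m\geq2$, an elementary matrix within a diagonal block is a
commutator of two which lie outside the diagonal blocks. Write each
$g_v$ as a product of such generators. By inserting factors with $t=0$,
we may use the same sequence of positions $(i,j)$ for all $v\in S$.

Now replace each parameter $t$ by an element of $E$ which is close to it
at all $v\in S$ and lies in $\Lambda_v$ at all other non-split places.
The additive strong approximation theorem, a form of the Chinese
remainder theorem, permits this because denominators are allowed at the
split places. Call the resulting product $g$, and put $w=g^*ag$.

We check the hypothesis of Lemma~\ref{operator} for
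$Q=\langle1,-\delta\rangle$. Let $\omega$ be a root of the minimal
polynomial of $w$, and let $F$ be a completion of $k(\omega)$ above the
place $v$.
\begin{itemize}
\item If $v$ is split, then $\delta$ is a square in $F$ and $Q$
represents everything.
\item If $v\notin S$ is non-split, then $w^{\pm1}\in M_m(\Lambda_v)$.
So $\omega$ is a unit of $F$, and the unimodular binary form $Q$
represents it, by Hensel's lemma.
\item If $v\in S$, we use the continuity of eigenvalues. For good enough
approximations, $\omega$ or $\omega/\nu_v$ is so close to $1$ that the
binomial series for its square root converges in $F$. As $Q$ represents
$1$ and $\nu_v$, it represents $\omega$.
\end{itemize}
Thus $w=p_1^2-\delta p_2^2$ with $p_1,p_2\in k[w]$, and
$z=p_1+p_2\sqrt\delta$ satisfies~(\ref{goal}).

\subsection{Class 1c}\label{sec:1c}
We first show that $h$ comes from $L=K(i)$. Write $h=h_1+jh_2$, where
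$h_1$ and $h_2$ take values in $L$. Then $h_2$ is a symmetric
$L$-bilinear form on $V$, which has dimension $2m$ over $L$. It is
non-singular because $h_2(x,yj)=\overline{h_1(x,y)}$. It is hyperbolic
at every place of $L$, because $h$ is hyperbolic at every place of $K$.
By Theorem~\ref{HM}, $h_2$ vanishes on an $L$-subspace $U$ of dimension
$m$.

If $x\in U\cap Uj$, then $x$ and $xj$ both lie in $U$. So $h(x,x)$ and
$h(x,x)j$ both lie in $L$, which forces $h(x,x)=0$ and $x=0$. Hence
$V=U\oplus Uj$, and $h$ is extended from the hermitian form
$\psi=h|_U$ over $L$.

Next, $\psi_v$ is hyperbolic whenever $E_v$ is split and $L_v$ is a
field. For $\beta$ is then a norm from $L_v$, so after multiplying $j$
by an element of $L_v$ we may assume that $j^2=1$. With $e=(1+j)/2$, the
map $x\mapsto xe$ is an isomorphism $U_v\to V_ve$, and
$h(xe,xe)=\psi(x,x)e$. The quadratic form $\psi(x,x)$ is therefore
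hyperbolic over $K_v$, and so the anisotropic part of $\psi_v$ is zero.
Consequently, outside the set $S$ of places where $E$ ramifies, all the
signatures and all the symbols $(\Delta(\psi),\alpha)_v$ are trivial.

We correct $\psi$ at $S$ using the forms
$\psi_c=\langle c,-\beta c\rangle$, for non-zero $c\in K$. Over $E$ the
vector $(j,1)$ is isotropic for $\psi_c$, so $\iota[\psi_c]=0$. The
discriminant of $\psi_c$ is $\beta$, and $(\beta,\alpha)_v=-1$ exactly
when $v\in S$. The signature of $\psi_c$ is $2\,{\rm sign}_v(c)$ at a
real place $v\in S$, and is zero at every other real place where it is
defined.

Since $\theta(h)$ is trivial, we may add $\psi_1$ to $\psi$ if necessary
and arrange that $(\Delta(\psi),\alpha)_v=1$ for all $v$. The signature
at each real $v\in S$ is then divisible by $4$, because the rank is even
and the discriminant is positive at $v$. By choosing the signs of $c$
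and $c'$ at the real places, we can add $\psi_c\oplus\psi_{c'}$ so as to
change one signature by $\pm4$, leaving the other signatures and the
discriminant alone. We may therefore make all the signatures zero.

The corrected form $\psi$ is hyperbolic at every non-split place for
$L/K$, by Theorem~\ref{local}. It is hyperbolic by section~\ref{sec:2},
so $[h]=\iota[\psi]=0$. This completes the proofs of
Theorem~\ref{complete} and Theorem~\ref{thmB}.\qed

\section{All Hermitian Forms Occur}\label{sec:occur}

From now on $\mu\geq2$ and $q>1$. We use $\Phi$ to identify
$C=C_{2q-1}(F_\mu)$ with a subgroup of $\bigoplus_MW(E_M)$.

\begin{proposition}\label{realize}
Let $(V,h)$ be a hermitian form over any $E$. There are infinitely many
non-isomorphic simple representations $M$, each with a form $b$, such
that $E_M\cong E$ as an algebra with involution and $C$ contains the
element $[h]$ of the summand $W(E_M)$.
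\end{proposition}

The case $h=\langle1\rangle$ is in \cite[Chapter~12]{She03}, from which
we borrow the use of right multiplications as matrix entries. Allowing a
larger matrix removes the need to generate $E$ by two elements, or to
choose the generators and the duality with care.

\subsection{Proof of Proposition~\ref{realize}}
Put $t(x,y)=\Trace_{E/\Q}h(x,y)$. This is a non-singular symmetric form
on $V$ over $\Q$, and $t(xa,y)=t(x,y\overline a)$. Choose non-zero
elements $\xi_{1-r},\dots,\xi_r$ which span $E$ over $\Q$, with
$\xi_0=1$. Let
\[
N_1=\bigoplus_{l=0}^1V,\qquad N_2=\bigoplus_{l=1-r}^rV,\qquad
N_3=\cdots=N_\mu=0.
\]
On each of $N_1$ and $N_2$ define
\[
\phi(x,y)=\sum_{l\geq1}\bigl(t(x_l,y_{1-l})+\epsilon\,
t(x_{1-l},y_l)\bigr),\qquad (Dx)_l=l\,x_l,
\]
so that $D+D^*=1$. Define $A:N_2\to N_1$ by $(Ax)_0=\sum x_l$ and
$(Ax)_1=\sum x_l\xi_l$. Its adjoint is
\[
(A^*y)_{1-l}=\epsilon_l\,(y_0\overline\xi_l+\epsilon y_1),
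\]
where $\epsilon_l=1$ for $l\geq1$ and $\epsilon_l=\epsilon$ otherwise.
For a positive integer $c$, let $s$ act on the orthogonal sum
$N=N_1\oplus N_2$ by
\[
s=\begin{pmatrix}D&cA\\-cA^*&D\end{pmatrix}.
\]
Then $s+s^*=1$, so $N$ is a $P_\mu$-form. Let $(M,b)$ be the form
obtained in this way from $(V,h)=(E,\langle1\rangle)$.

\smallskip\noindent\emph{Simplicity.}
The projections onto the individual copies of $V$ belong to the image of
$\Q\otimes P_\mu$, being polynomials in the $\pi_i$ and $\pi_is\pi_i$.
A subrepresentation is therefore a sum of subspaces, one in each copy.
These have equal dimensions, since all entries of $A$ and $A^*$ are
bijections of $V$. The entries of $A$ equal to $1$ connect all the
copies, so the subspaces coincide. The entries $\xi_l$ show that the
common subspace is an $E$-subspace. In particular, $M$ is simple.

\smallskip\noindent\emph{The hermitian form.}
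For the same reasons, a homomorphism $M\to N$ acts by one and the same
$E$-linear map $E\to V$ on every copy. Conversely, each such map gives a
homomorphism. Thus $E_M=E$, acting on the left, and $\Hom(M,N)=V$. For
$f,g\in V$ and $x,y\in E$ we have
\[
t(fx,gy)=\Trace_{E/\Q}\bigl(\overline x\,h(f,g)\,y\bigr).
\]
It follows that $b$ induces the given involution on $E$ and that
$h_M=h$. Diagonalizing $h$ expresses $N$ as an orthogonal sum of copies
of $M$, so the other forms $h_{M'}$ are zero.

\smallskip\noindent\emph{Integrality.}
Put a lattice of $V$ in each copy with $l\geq1$, and its $t$-dual in
each copy with $l\leq0$. Their sum is a unimodular lattice for $\phi$,
preserved by $D$ and the $\pi_i$. It is preserved by $s$ whenever $c$ is
a multiple of a suitable integer. For such $c$ it carries the Seifert
form $\lambda(x,y)=\phi(sx,y)$. Each $\phi|_{N_i}$ is hyperbolic, so by
Theorem~\ref{KoMio} this class lies in $C$, even if $q=2$.

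\smallskip\noindent\emph{Distinctness.}
The entries of $s$ leading from copy $1$ of $N_1$ to copy $0$ of $N_2$
and back again compose to the scalar $-\epsilon c^2$. So different
values of $c$ give non-isomorphic $M$.\qed

\begin{example}\label{ex:hasse}
Take $K=\Q$ and $\alpha=\beta=-1$ in class 1c, and let
$h=\langle1,-21\rangle$. The rank is even, the discriminant is a square,
and there are no signatures. The formula for $\theta$ gives
$(21,-1)_2=(21,-1)_\infty=1$. Yet at the split place $3$ the associated
quadratic form is a multiple of $\langle1,1,-21,-21\rangle$, which is
anisotropic over $\Q_3$. By Proposition~\ref{realize}, some $F_\mu$-link
is shown to be non-trivial only by the Hasse--Witt invariants of
Caveat~\ref{caveat}.
\end{example}

\subsection{Computation of $C_{2q-1}(F_\mu)$ up to Isomorphism}
We can now prove Theorem~\ref{thmA}. The group $C$ is countable. Its
signatures map it to a free abelian group, and by
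Proposition~\ref{eight} the kernel is annihilated by $8$. Subgroups of
free abelian groups are free, and abelian groups of bounded exponent are
direct sums of cyclic groups~\cite[\S\S14, 17]{Fuc70}. Hence $C$, and
likewise every subgroup of $C$, is a countable direct sum of cyclic
groups of orders $2$, $4$, $8$ and $\infty$.

For each of these orders we give a field $K$, with trivial involution,
such that $\langle1\rangle$ generates a direct summand of $W(K)$ of that
order. The use of $\Q(\sqrt{-7})$ is Sheiham's.
\begin{itemize}
\item[$\infty$)] For $K=\Q$ the signature is a retraction onto $\Z$.
\item[$2$)] For $K=\Q(\sqrt{-1})$ the form $\langle1,1\rangle$ is
hyperbolic, and the rank is a retraction onto $\Z/2$.
\item[$4$)] For $K=\Q(\sqrt{-2})$ the equation $-1=1+(\sqrt{-2})^2$
gives $\langle1,1\rangle\cong\langle-1,-1\rangle$. The field embeds in
$\Q_3$, and the first residue map $W(\Q_3)\to W(\mathbb F_3)\cong\Z/4$
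takes $\langle1\rangle$ to a generator.
\item[$8$)] For $K=\Q(\sqrt{-7})$ there are no signatures, so
$8W(K)=0$ by Proposition~\ref{eight}. The field embeds in $\Q_2$, where
$\langle1,1,1,1\rangle$ is anisotropic, so $\langle1\rangle$ has order
$8$. A free cyclic submodule of a $\Z/8$-module is a direct summand.
\end{itemize}

Apply Proposition~\ref{realize} to $\langle1\rangle$ over each of these
four fields. The elements obtained generate a subgroup
\[
\Sigma\cong\Z^{\oplus\infty}\oplus(\Z/2)^{\oplus\infty}
\oplus(\Z/4)^{\oplus\infty}\oplus(\Z/8)^{\oplus\infty}
\]
of $C$. It is a direct summand of $\bigoplus_MW(E_M)$, and hence of $C$.
A complement in $C$ is a countable sum of cyclic groups of the same four
orders, so $C\cong\Sigma$.\qed

\end{document}
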